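\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[centering,margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
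\newcommand{\CL}{\mathcal L}
\newcommand{\CW}{\mathcal W}
\newcommand{\ii}{\mathrm i}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Sib}{\overline{\Sigma}}

\begin{document}
\title{Toda Hamiltonians, Monomial Ideals, and Inscribed Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Williams proved that the open relativistic Toda Hamiltonians of $SL_N$ are cluster characters of nonrigid modules over a Jacobian algebra, and that they are traces of holonomies in the coordinates attached to spectral networks of the periodic Toda curve. We give short, self-contained proofs of both theorems. The first is reduced to listing the monomial ideals of $\BC[L,R]/(L^k,R^{N-k})$, and the same argument places the Hamiltonians in the generic basis. The second is reduced to a cancellation among convex polygons inscribed in a circle, which evaluates the path-lifting rule directly at a branch point of order $N$.
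\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to simplify the proofs of the two main theorems of Williams \cite{Wil} on the open relativistic Toda chain. The phase space of this chain is the quotient $SL_N^{c,c}/\Ad H$ of a Coxeter double Bruhat cell, and its Hamiltonians $H_k$ are the traces in $\bigwedge^k\BC^N$. They are Laurent polynomials on a cluster chart whose quiver is denoted $Q_n$, where $n=N-1$. The first theorem (Theorem~\ref{thm:cc} below) says that $H_k$ is the cluster character of every member of a $\BP^1$-family $M_k^\la$ of modules over the Jacobian algebra of $Q_n$. The second (Theorem~\ref{thm:hol}) says that $H_k$ is also the trace in $\bigwedge^k\BC^N$ of the holonomy around the unit circle, computed with a spectral network of the curve $\la^N=(z+z^{-1})(dz/z)^N$.

The proof of the first theorem in \cite{Wil} expands $H_k$ over nonintersecting paths in an annular graph, following \cite{GSV}. It then constructs a basis of the Jacobian algebra, reads off submodules from a coefficient quiver as in \cite{CI}, and matches them with paths through a system of inequalities. We use none of these devices. The module $M_k^\la$ consists of two copies of the ring $A=\BC[L,R]/(L^k,R^{N-k})$, and a submodule is a monomial ideal of $A$ together with a subset of its minimal generators. Monomial ideals are indexed by the weights of $\bigwedge^k\BC^N$, and the sum over subsets of generators is the corresponding diagonal entry of the matrix whose trace is $H_k$. A small variation handles the kernel of a general map between the relevant injectives, which is what membership in the generic basis requires (Proposition~\ref{prop:generic}).

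The proof of the second theorem in \cite{Wil} resolves each of the two branch points into $N-1$ simple ones, with a prescribed pattern of secondary walls. It controls the trajectories by a case analysis and then embeds the annular graph in the deformed curve. We replace the case analysis by the sign of one second derivative, and we leave the branch points unresolved. The lifts of a path past a branch point are indexed by convex polygonal lines inscribed in a circle, and their signs add up to a power of $1-1$. The surviving lifts are the edges of a tree, so the characteristic polynomial of the holonomy is a sum over matchings of that tree.

Several ingredients come from earlier work. The subset form of the Hamiltonians in Proposition~\ref{prop:subsets} goes back in essence to Ruijsenaars \cite{Rui}. Its reading as a sum over matchings is the hard particle model of Di Francesco and Kedem \cite{DFK}; see also \cite{Vic}. The ring $A$ is a projective-injective module over the preprojective algebra of type $A_n$, whose description by Young diagrams is well known (see \cite{ST}). Its relation to $M_k^\la$ is pointed out in \cite{Wil}, on the basis of work of Cecotti surveyed in \cite{Cec}. We also borrow three ideas from \cite{Wil}: a nilpotent cycle forces submodules to be spanned by basis vectors, a duality supplies the injective copresentation, and walls never return to the unit circle. The last has a precursor for $N=2$ in \cite{KLMVW}, and the analogous networks for other simply-laced groups are studied in \cite{LP}. No result of \cite{Wil} is assumed. Sections~\ref{sec:modules} and~\ref{sec:networks} share only Section~\ref{sec:subsets}, and the appendices contain only definitions and conventions.

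\section{Toda Hamiltonians and Representations of $Q_n$}\label{sec:modules}

\subsection{The Hamiltonians as Sums over Subsets}\label{sec:subsets}

In this section we define the Hamiltonians and expand them in the weight basis. Throughout, $N=n+1\geq2$. The quiver $Q_n$ has vertices $1,\dots,2n$ and arrows
\[
a_i,b_i\colon 2i-1\to 2i\quad(1\leq i\leq n),\qquad
r_i\colon 2i\to 2i+1,\quad \ell_{i+1}\colon 2i+2\to 2i-1\quad(1\leq i<n).
\]
Setting $x_v=1$ for $v\notin\{1,\dots,2n\}$, its cluster coordinates are related by
\[
y_{2i-1}=\frac{x_{2i}^2}{x_{2i-2}x_{2i+2}},\qquad y_{2i}=\frac{x_{2i-3}x_{2i+1}}{x_{2i-1}^2}.
\]
Let $e_i,f_i\in\mathfrak{sl}_N$ be the matrix units in positions $(i,i+1)$ and $(i+1,i)$. Let $y^{\omega_i^\vee}=y^{-i/N}\diag(y,\dots,y,1,\dots,1)$, with $i$ entries equal to $y$. Fractional powers of the $y_v$ are read as monomials in fractional powers of the $x_v$.

\begin{defn}
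The cluster chart on $SL_N^{c,c}/\Ad H$ is given by the product, in order of increasing $i$,
\[
g=\prod_{i=1}^n \exp(e_i)\,y_{2i-1}^{\omega_i^\vee}\,\exp(f_i)\,y_{2i}^{\omega_i^\vee}.
\]
The Hamiltonian $H_k$ is the trace of $g$ in $\bigwedge^k\BC^N$. In particular $H_N=1$.
\end{defn}

The diagonal matrix $h=\prod_i(y_{2i-1}y_{2i})^{\omega_i^\vee}$ has entries $h_i=x_{2i}x_{2i-3}/(x_{2i-1}x_{2i-2})$. Indeed, these are the unique monomials with coefficient $1$ such that
\begin{equation}\label{eq:h}
h_i/h_{i+1}=y_{2i-1}y_{2i},\qquad h_1\cdots h_N=1.
\end{equation}
For $S\subset\{1,\dots,N\}$ put $h_S=\prod_{i\in S}h_i$ and $\partial S=\{i\in S: i<N,\ i+1\notin S\}$.

\begin{prop}\label{prop:subsets}
For $1\leq k\leq N$ we have
\[
H_k=\sum_{|S|=k}h_S\prod_{i\in\partial S}\bigl(1+y_{2i-1}^{-1}\bigr).
\]
\end{prop}

\begin{proof}
On $\bigwedge^k\BC^N$ we have $e_i^2=f_i^2=0$. Conjugation by $y^{\omega_i^\vee}$ multiplies $f_i$ by $y^{-1}$ and fixes $e_j,f_j$ for $j\neq i$. Moving the diagonal factors to the right, we find that $g$ acts as
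\[
\prod_{i=1}^n\bigl(1+y_{2i-1}^{-1}e_if_i+e_i+y_{2i-1}^{-1}f_i\bigr)\cdot h.
\]
The simple roots are linearly independent, so any term of the expansion that uses one of the last two summands shifts weights and has trace zero. Finally, $e_if_i$ fixes the standard basis vector indexed by $S$ if $i\in\partial S$, and kills it otherwise.
\end{proof}

\begin{example}
For $n=2$ the subsets $\{3\},\{2\},\{1\}$ give
\[
H_1=h_3+h_2(1+y_3^{-1})+h_1(1+y_1^{-1})=x_3x_4^{-1}(1+y_4+y_3y_4+y_2y_3y_4+y_1y_2y_3y_4).
\]
\end{example}

\subsection{A Polynomial Model of $M_k^\la$}

In this section we describe $M_k^\la$ and its injective copresentation. Let $J$ be the Jacobian algebra of $Q_n$ with the potential
\[
W_n=\sum_{i=1}^{n-1}\bigl(a_i\ell_{i+1}b_{i+1}r_i-b_i\ell_{i+1}a_{i+1}r_i\bigr),
\]
paths being composed from right to left. Write $a=\sum a_i$, and define $b,\ell,r$ likewise. The cyclic derivatives of $W_n$ are the components of the relations
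\begin{equation}\label{eq:rel}
a\ell b=b\ell a,\qquad arb=bra,\qquad \ell ar=ra\ell,\qquad \ell br=rb\ell.
\end{equation}
Along a path the letters $a,b$ alternate with the letters $\ell,r$. So \eqref{eq:rel} allows us to permute the letters of the first kind among themselves, and likewise those of the second kind. In particular, a path from $2k-1$ or $2k$ vanishes if it has $k$ letters $\ell$ or $N-k$ letters $r$: once these are moved to the start, it runs off the quiver. Thus $J$ is finite-dimensional, and it is graded by path length.

\begin{defn}
For $1\leq k\leq n$ and $\la=(\la_1:\la_2)\in\BP^1$, the module $M_k^\la$ is the cokernel of the map $P_{2k}\to P_{2k-1}$ given by $\la_1a_k+\la_2b_k$.
\end{defn}

An invertible linear substitution in $a,b$ preserves \eqref{eq:rel}. It therefore defines an automorphism of $J$ fixing the vertices, and twisting by it does not change cluster characters. So it suffices to study $M_k=P_{2k-1}/Jb_k$. Let
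\[
A=\BC[L,R]/(L^k,R^{N-k})=\bigoplus_{i=1}^nA_i,
\]
where $A_i$ is spanned by the monomials $L^qR^p$ with $k+p-q=i$. We call $i$ their degree.

\begin{lemma}\label{lem:model}
The module $M_k$ is isomorphic to the representation with $A_i$ at both vertices $2i-1$ and $2i$, on which $a,b,\ell,r$ act as $1,0,L,R$.
\end{lemma}

\begin{proof}
This representation satisfies \eqref{eq:rel}. It is generated by the element $1\in A_k$ at vertex $2k-1$, which is killed by $b_k$, so it is a quotient of $M_k$. Conversely, a path from $2k-1$ containing a letter $b$ lies in $Jb_k$, since that letter can be moved to the start. Every other nonzero path from $2k-1$ equals $(\ell a)^q(ra)^p$ or $a(\ell a)^q(ra)^p$ with $q<k$ and $p<N-k$. Hence $\dim M_k\leq2\dim A$.
\end{proof}

\begin{lemma}\label{lem:dual}
There is a minimal injective copresentation $0\to M_k\to I_{2(N-k)}\to I_{2(N-k)-1}$.
\end{lemma}

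\begin{proof}
By \eqref{eq:rel}, $J$ has an anti-automorphism that fixes $a,b$, exchanges $\ell$ with $r$, and exchanges the vertices $2i-1$ and $2i$. It makes the linear dual of a module into a module, and this duality takes $P_{2i-1},P_{2i}$ to $I_{2i},I_{2i-1}$.

Put $j=N-k$. The linear dual of $\BC[L,R]/(L^j,R^k)$ is generated by the functional dual to the monomial $L^{j-1}R^{k-1}$, which has degree $k$. The annihilator of this functional is $(L^j,R^k)$. As $L$ and $R$ are exchanged, Lemma~\ref{lem:model} shows that the dual of $M_j$ is $M_k$. Now dualize $P_{2j}\to P_{2j-1}\to M_j\to0$. This presentation is minimal, because its first map is a nonzero nonisomorphism between indecomposable projectives.
\end{proof}

\subsection{The Hamiltonians as Cluster Characters}

We can now prove the first theorem.

\begin{thm}\label{thm:cc}
We have $H_k=CC(M_k^\la)$ for all $1\leq k\leq n$ and all $\la\in\BP^1$.
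\end{thm}

\begin{proof}
By Lemma~\ref{lem:model}, a submodule of $M_k$ is a pair of graded subspaces $U,V\subset A$, placed at the odd and even vertices respectively, such that
\[
LV+RV\subset U\subset V.
\]
Both are then ideals. Multiplication by $LR$ acts on the monomial basis of each $A_i$ as a single nilpotent Jordan block, so both are spanned by monomials. Thus $V$ is an arbitrary monomial ideal, and $U$ is obtained from $V$ by deleting an arbitrary set of its minimal generators. In particular there are finitely many submodules, and $\chi(\Gr_eM_k)$ is the number of those with dimension vector $e$.

A monomial ideal $V$ is given by integers $N-k\geq p_0\geq\dots\geq p_{k-1}\geq0$, its $q$th row consisting of the $L^qR^p$ with $p_q\leq p<N-k$. The numbers $s_q=k+p_q-q$ form an arbitrary $k$-element subset $S$ of $\{1,\dots,N\}$, listed in decreasing order. The $q$th row has one monomial in each degree $s_q,\dots,N-q-1$. By \eqref{eq:h}, the submodule with $U=V$ therefore has weight
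\[
\prod_{q=0}^{k-1}\ \prod_{i=s_q}^{N-q-1}y_{2i-1}y_{2i}=\frac{h_S}{h_{N-k+1}\cdots h_N}.
\]
The $q$th row begins with a minimal generator exactly when $p_q<p_{q-1}$, where $p_{-1}=N-k$. This is the condition $s_q\in\partial S$. Deleting that generator from $U$ divides the weight by $y_{2s_q-1}$. Hence Proposition~\ref{prop:subsets} gives
\[
H_k=h_{N-k+1}\cdots h_N\sum_e\chi(\Gr_eM_k)\,y^e.
\]
The prefactor telescopes to $x_{2(N-k)-1}/x_{2(N-k)}$, which by Lemma~\ref{lem:dual} is the prefactor of $CC(M_k)$.
\end{proof}

The module $M_k$ is not rigid. Letting $b$ act as $\epsilon a$ on $M_k\otimes\BC[\epsilon]/(\epsilon^2)$ gives a self-extension, and it does not split because $b$ acts nontrivially. For $1<k<n$ there are more maps between the injectives of Lemma~\ref{lem:dual} than those given by arrows, so genericity needs one further step.

\begin{prop}\label{prop:generic}
Let $j=N-k$. The kernel of a general map $I_{2j}\to I_{2j-1}$ has cluster character $H_k$. That is, $H_k$ belongs to the generic basis.
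\end{prop}

\begin{proof}
Such a map is dual to the map $P_{2j}\to P_{2j-1}$ given by a combination $\psi$ of paths from $2j-1$ to $2j$. Assume that the length one part of $\psi$ is nonzero, which is a dense open condition. After a linear substitution this part is $b_j$.

For $\varphi\in LR\cdot\BC[LR]$, define $M_j(\varphi)$ as in Lemma~\ref{lem:model} but with $b$ acting as $\varphi$. The relations \eqref{eq:rel} still hold. Each longer path in $\psi$ has equally many letters $\ell$ and $r$, so $\psi$ sends the generator of $M_j(\varphi)$ to $\varphi+LR\cdot G(LR,\varphi)$ for a fixed polynomial $G$. Since $LR$ is nilpotent, iterating $\varphi\mapsto-LR\cdot G(LR,\varphi)$ yields a $\varphi$ for which this element vanishes. Then $P_{2j-1}/J\psi$ surjects onto $M_j(\varphi)$. Taking terms of lowest length gives $\dim J\psi\geq\dim Jb_j$, so the surjection is an isomorphism.

As in Lemma~\ref{lem:dual}, the kernel in question is therefore $M_k(\varphi)$, and the copresentation is minimal. Its submodules are the same pairs $(U,V)$ as before, since $\varphi U\subset U$ for any ideal $U$.
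\end{proof}

\section{Toda Hamiltonians and Holonomies}\label{sec:networks}

Let $\Sigma$ be the curve $\la^N=(z+z^{-1})(dz/z)^N$ over $\BC^*$. Its smooth compactification $\Sib$ is a cyclic cover of $\BP^1$, totally ramified over $0$, $\infty$ and $\pm\ii$. In this section we compute the holonomy around the unit circle using the spectral network $\CW_\theta$ of a generic phase $\theta$. The definitions are recalled in Appendix~\ref{app:networks}.

\subsection{Walls and Cycles of the Toda Curve}

We first show that only the walls issuing from $\pm\ii$ come near the unit circle, and we identify the cycles that give the cluster coordinates. Write $\log z=w=u+\ii v$, so that $\la=(2\cosh w)^{1/N}dw$.

\begin{lemma}\label{lem:convex}
Along any string, a critical point of $|u|$ with $u\neq0$ is a nondegenerate local minimum.
\end{lemma}

\begin{proof}
Parametrize the string so that $(\cosh w)^{1/N}w'$ is constant. Then $w''=-\frac1N\tanh(w)\,w'^2$. Where $u'=0$ we have $w'^2=-|w'|^2$, so
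\[
u''=\frac{|w'|^2}{N}\cdot\frac{\sinh2u}{\cosh2u+\cos2v},
\]
which has the sign of $u$.
\end{proof}

At the point of $\Sigma$ over $\ii$ or $-\ii$, the form $\la$ vanishes to order $N$, and deck transformations multiply it by $N$th roots of unity. So there is a local coordinate $t$ on $\Sigma$ such that $\la=d(t^{N+1})$ and $t^N$ is a local coordinate on the base. In these coordinates the primary walls are rays. So are the lifts of the two unit semicircles joining $\ii$ and $-\ii$, since $\la$ has constant phase along each lift.

Let $\wp$ be the clockwise unit circle, modified so that it passes each branch point along a small arc $|t|=\text{const}$ inside the unit disk. These arcs are counterclockwise half-turns about the branch points. Orient the $2N$ lifts of the semicircles as $\wp$ is oriented, and call them edges. Their periods $\int\la$ all have the same modulus $\rho$. A half-turn rotates $t$ by $\pi/N$ and $t^{N+1}$ by $\pi+\pi/N$, so it leads from an edge of period $Z$ to an edge of period $e^{\pi\ii/N}Z$. For generic $\theta$ we may therefore name the edges $\ep_m$, $m\in\BZ/2N$, in such a way that $\ep_{m+1}$ follows $\ep_m$ and
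\begin{equation}\label{eq:periods}
\int_{\ep_m}\la=\rho\,e^{\ii(\theta-\delta)}\zeta_m,\qquad \zeta_m=\ii\,e^{\pi\ii m/N},\qquad 0<\delta<\pi/N.
\end{equation}
The even edges lie over one semicircle and the odd edges over the other. At both ramification points, increasing $m$ is the counterclockwise order of the edges. We take the indices in the range $1-N\leq m\leq N$.

\begin{corollary}\label{cor:walls}
In a thin annulus around the unit circle, $\CW_\theta$ has no joints and consists of initial segments of primary walls.
\end{corollary}

\begin{proof}
For generic $\theta$ the primary walls start transversally to the circle, so $|u|'>0$ on their initial segments. By Lemma~\ref{lem:convex}, this inequality persists along a wall once it holds. The initial velocity of a wall born at a joint is a positive combination of the velocities of its parents, by \eqref{eq:velocity}. So by induction $|u|$ increases along every wall. In a thin annulus the primary walls are disjoint or coincident rays, and coincident ones involve disjoint pairs of sheets. Hence all joints, and all later walls, lie outside the annulus.
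\end{proof}

The following tree, which we call the comb, has the indices of the edges as its vertices:
\[
\begin{tikzcd}[row sep=small]
1\arrow[dash]{d}&2\arrow[dash]{d}&3\arrow[dash]{d}&&N\arrow[dash]{d}\\
0\arrow[dash]{r}&-1\arrow[dash]{r}&-2\arrow[dash]{r}&\cdots\arrow[dash]{r}&1-N.
\end{tikzcd}
\]
Its vertical and horizontal links define cycles
\[
d_j=\ep_j+\ep_{1-j}\quad(1\leq j\leq N),\qquad c_j=\ep_{1-j}+\ep_{-j}\quad(1\leq j\leq n).
\]
Because the comb is a tree, these form a basis of the first homology of the graph $\bigcup\ep_m$. The complement of that graph in $\Sib$ consists of two disks, each bounded by $\pm\sum\ep_m$. So $H_1(\Sib,\BZ)$ is generated by the $d_j$ and $c_j$, with the single relation $\sum d_j=0$. For $1\leq j\leq n$ put
\begin{equation}\label{eq:gamma}
\ga_{2j-1}=d_j-c_j=\ep_j-\ep_{-j},\qquad \ga_{2j}=c_j-d_{j+1}=\ep_{1-j}-\ep_{j+1}.
\end{equation}

The edges $\eta_m=(-1)^m\ep_m$ all run in the same direction between the two ramification points. To intersect two cycles $\sum\alpha_m\eta_m$ and $\sum\beta_m\eta_m$, push the second to its left along every edge. The two ramification points then contribute $\sum_{m\leq m'}\alpha_m\beta_{m'}$ and $\sum_{m<m'}\alpha_m\beta_{m'}$. Since $\sum\alpha_m=0$, the intersection number is
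\begin{equation}\label{eq:intersection}
\sum_{m,m'}\sgn(m'-m)\,\alpha_m\beta_{m'}.
\end{equation}

\begin{prop}\label{prop:bps}
The cycles $\ga_1,\dots,\ga_{2n}$ form the BPS basis of phase $\theta$. The BPS quiver is $Q_n$, with $\ga_v$ at vertex $v$.
\end{prop}

\begin{proof}
Formula \eqref{eq:intersection} gives $\langle\ga_{2i-1},\ga_{2j-1}\rangle=\langle\ga_{2i},\ga_{2j}\rangle=0$ and
\[
\langle\ga_{2i-1},\ga_{2j}\rangle=(-1)^{i+j}\bigl(\sgn(1+j-i)+\sgn(1+i-j)\bigr).
\]
The last expression is the Cartan matrix of type $A_n$. So we obtain the signed adjacency matrix of $Q_n$, and its nondegeneracy shows that the $\ga_v$ are independent.

By \eqref{eq:velocity}, the three directions leaving a junction of a finite web span the plane positively. So $|u|$ has no maximum at a junction, and by Lemma~\ref{lem:convex} it has no positive maximum inside a string. Every finite web therefore lies on the unit circle, has no junctions, and is a union of semicircles. The charges of the semicircles are the classes $\ep_m-\ep_{m'}$ with $m\neq m'$ of equal parity, and each occurs for some phase. By \eqref{eq:periods}, such a class is positive when $\cos(m\pi/N-\delta)>\cos(m'\pi/N-\delta)$. This orders the even indices as $0,2,-2,4,\dots$ and the odd ones as $1,-1,3,-3,\dots$. The differences of consecutive edges in these lists are exactly the cycles \eqref{eq:gamma}.
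\end{proof}

Define a quadratic refinement $\sigma$ by $\sigma(d_j)=\sigma(c_j)=1$. This respects the relation $\sum d_j=0$, because $\langle d_i,d_j\rangle=0$ by \eqref{eq:intersection}. The same formula shows that $\langle d_j,c_j\rangle$ and $\langle c_j,d_{j+1}\rangle$ are odd. So $\sigma$ can equally be characterized by $\sigma(d_j)=1$ and $\sigma(\ga_v)=-1$, and it is the refinement used in \cite[Section~3.2]{Wil}.

\subsection{Path-Lifting Past a Branch Point}

In this section we sum the contributions of all the walls crossed during a half-turn.

\begin{prop}\label{prop:halfturn}
Consider the parallel transport of $\Psi_{\CW_\theta}(\CL)$ along either half-turn of $\wp$. Its matrix entry from an incoming edge to an outgoing edge is zero unless their indices are adjacent in the comb. In that case it is the transport of $\CL$ along an embedded arc of the $t$-disk joining the two edges. The same holds if $\wp$ passes the branch point on the other side.
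\end{prop}

\begin{proof}
Label the sheets over the half-turn by the incoming edges, so that all labels have the same parity and sheet $m$ leaves along $\ep_{m+1}$. At time $s\in[0,1]$, the value of $t^{N+1}$ on sheet $m$ is $-e^{\ii(\theta-\delta)}\zeta_me^{\pi\ii s(N+1)/N}$, up to a positive factor independent of $m$. We cross an $mm'$-wall when the value on sheet $m$ minus the value on sheet $m'$ has phase $\theta$, that is, when
\begin{equation}\label{eq:crossing}
\arg(\zeta_{m'}-\zeta_m)=\delta-\pi s(N+1)/N.
\end{equation}
The left side is a multiple of $\pi/N$. So the walls crossed correspond to the directed chords with argument in $[-\pi,0]$, in order of decreasing argument. By Corollary~\ref{cor:walls} there are no other walls, and each of these carries one soliton.

The lifts of the half-turn from sheet $m$ to sheet $m'$ thus correspond to polygonal lines from $\zeta_m$ to $\zeta_{m'}$ whose sides have strictly decreasing arguments in $[-\pi,0]$. Such a line never ascends, so we may assume $\Im\zeta_{m'}\leq\Im\zeta_m$. For two consecutive chords with arguments in $[-\pi,0]$, the tangent at the common vertex separates their directions. Hence the argument decreases exactly when that vertex lies in the open right half-plane. The intermediate vertices therefore form an arbitrary subset $Y$, traversed from top to bottom, of
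\[
X=\{\zeta_l:\ l\equiv m\bmod2,\ \ -N<l<0,\ \ l\neq m,m',\ \ \Im\zeta_{m'}\leq\Im\zeta_l\leq\Im\zeta_m\}.
\]
When $m=m'$, the empty subset stands for the lift with no detour.

Next we find the signs. In the $t$-disk, the transport of $\CL$ along an immersed path depends only on its end vectors and its total turning, and it changes sign when the turning changes by $2\pi$. Let $\beta(m,m')\in[0,2\pi)$ be the counterclockwise angle from $\zeta_m$ to $\zeta_{m'}$, which is also the angle between these two sheets in the $t$-disk. A detour from $m$ to $m'$ turns by $\pi/2$ onto the wall, by $\beta(m,m')-\pi$ at the origin, and by $\pi/2$ off the wall. Its total turning is thus $\beta(m,m')$. The vertices of $Y$ lie in order on the clockwise arc from $\zeta_m$ to $\zeta_{m'}$ (a full turn if $m=m'$), so each of them adds $2\pi$ to the sum of these angles. The lift indexed by $Y$ therefore has total turning
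\[
\pi/N+\beta(m,m')+2\pi|Y|.
\]
The matrix entry is accordingly $\sum_{Y\subset X}(-1)^{|Y|}$ times the transport along the circular arc of angle $\pi/N+\beta(m,m')<2\pi$. This arc is embedded, and the sum vanishes unless $X$ is empty.

Since $\Im\zeta_l=\cos(l\pi/N)$, it is easy to list the cases with $X$ empty, reading indices modulo $2N$. If $m\geq1$, the only one is $m'=-m$. If $m\leq0$, they are $m'=\pm m$ and, when $m-2\geq-N$, also $m'=m-2$. In each case the outgoing indices $m'+1$ are exactly the neighbors of $m$ in the comb.

If the half-turn is clockwise instead, then sheet $m$ leaves along $\ep_{m-1}$ and the sign of $s$ in \eqref{eq:crossing} is reversed. The relabeling $m\mapsto N+1-m$ reflects the points $\zeta_m$ and returns us to the case just treated, with $\pi/N-\delta$ in place of $\delta$. This relabeling is a symmetry of the comb, so the answer is the same.
\end{proof}

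\subsection{The Hamiltonians as Traces of Holonomies}

Proposition~\ref{prop:halfturn} shows that the holonomy around the unit circle does not depend on how the circle is pushed off the branch points. Let $\Hol_{\tilde\wp}$ be the holonomy around the canonical lift of $\wp$. We express functions of abelian local systems on $\Sib$ in cluster coordinates by
\[
y_\ga\mapsto\prod_vx_v^{\langle\ga,\ga_v\rangle}.
\]
By Proposition~\ref{prop:bps} this takes $y_{\ga_v}$ to $y_v$.

\begin{thm}\label{thm:hol}
For generic $\theta$ and $1\leq k\leq N$ we have
\[
H_k=\iota_\sigma^*\Psi_{\CW_\theta}^*\tr_{\bigwedge^k\BC^N}\Hol_{\tilde\wp}.
\]
\end{thm}

\begin{proof}
Let $\CL_m$ be the fiber of $\CL$ over the tangent vector at the midpoint of $\ep_m$. Transport of $\Psi_{\CW_\theta}(\CL)$ along half of $\wp$ defines an operator $K$ on $\bigoplus_m\CL_m$ that exchanges the even and odd parts. By our convention on canonical lifts, $\Hol_{\tilde\wp}$ is $-K^2$ restricted to the even part. Hence
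\[
\det(\mu-K)=\det(\mu^2+\Hol_{\tilde\wp})=\sum_k\mu^{2(N-k)}\tr_{\bigwedge^k\BC^N}\Hol_{\tilde\wp}.
\]
By Proposition~\ref{prop:halfturn}, the entries of $K$ are supported on the comb. As the comb is a tree, the only permutations contributing to $\det(\mu-K)$ are products of disjoint transpositions along its links. A link $\{m,m'\}$ contributes $-K_{mm'}K_{m'm}$. This is minus the transport around a simple closed curve of class $\ep_m+\ep_{m'}$, so it equals $\hat y_{\ep_m+\ep_{m'}}$. The trace in $\bigwedge^k\BC^N$ is therefore the sum, over all sets of $k$ disjoint links, of the products of the corresponding $\hat y_{d_j}$ and $\hat y_{c_j}$.

Applying $\iota_\sigma^*$ removes the hats, because $\sigma(d_j)=\sigma(c_j)=1$. By \eqref{eq:gamma} and the relation $\sum d_j=0$, the monomials $y_{d_j}$ satisfy \eqref{eq:h}. Thus $y_{d_j}=h_j$ and $y_{c_j}=h_j/y_{2j-1}$. Disjoint links have distinct subscripts $j$, which form a $k$-element set $S$. Given $S$, we may use $c_j$ in place of $d_j$ exactly when $j\in\partial S$, and these choices are independent. The sum is now the one in Proposition~\ref{prop:subsets}.
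\end{proof}

\begin{remark}
Two conventions enter the statement. First, we use Johnson's lift for $\wp$ just as for curves on $\Sib$; the bare velocity lift would multiply the trace by $(-1)^k$. Second, which of $\ga_{2j-1},\ga_{2j}$ receives the odd label depends on orientations, as reversing all solitons and the sign of the intersection form exchanges them. The cycles themselves are those of \cite{Wil}, and we have labeled them according to the orientations fixed in Appendix~\ref{app:networks}.
\end{remark}

\appendix

\section{Conventions for Cluster Characters}

Let $Q$ be a quiver with signed adjacency matrix $(Q_{vv'})$, and put $y_v=\prod_{v'}x_{v'}^{Q_{vv'}}$. The Jacobian algebra of a potential on $Q$ is the completed path algebra modulo the closed ideal generated by the cyclic derivatives of the potential. Modules are left modules, and $P_v$, $I_v$ are the indecomposable projective and injective at $v$. If
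\[
0\to M\to\bigoplus_vI_v^{\beta_v}\to\bigoplus_vI_v^{\alpha_v}
\]
is a minimal injective copresentation, the cluster character \cite{Pal} of $M$ is
\[
CC(M)=\prod_vx_v^{\alpha_v-\beta_v}\sum_e\chi(\Gr_eM)\,y^e.
\]
Here $\Gr_eM$ is the variety of submodules with dimension vector $e$, and $\chi$ is the Euler characteristic. Suppose the two injectives have no common summand and a general map between them is a minimal copresentation of its kernel. The cluster character of that kernel is then the element of the generic basis indexed by $\alpha-\beta$; see \cite{Dup,Pla,Qin}.

\section{Conventions for Spectral Networks}\label{app:networks}

We use the definitions of \cite{GMN}, extended to higher ramification as in \cite{Wil}. Regard the local sheets of $\Sigma$ as $1$-forms $\la_i$ on the base. An $ij$-string of phase $\theta$ is an oriented path along which $\la_i-\la_j$ takes values in $e^{\ii\theta}\BR_{>0}$. In the coordinate $w$, its velocity is a positive multiple of
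\begin{equation}\label{eq:velocity}
e^{\ii\theta}\,\overline{(\la_i-\la_j)/dw}.
\end{equation}
The network $\CW_\theta$ is generated by its primary walls, the strings of phase $\theta$ issuing from branch points. Where an $ij$-wall meets a $jk$-wall with $k\neq i$ there is a joint, at which an $ik$-wall is born. Until it reaches a joint, a primary $ij$-wall carries a single soliton. This is the path that runs back along the wall on sheet $i$ to the ramification point and returns on sheet $j$, smoothed to an embedded arc. We do not need the solitons created at joints.

A finite web is a finite union of compact strings of one phase. Each end of a string is a branch point or a junction of three strings labeled $ij,jk,ki$, all incoming or all outgoing. The charge of a web is the class in $H_1(\Sib,\BZ)$ obtained by lifting each $ij$-string forward to sheet $j$ and backward to sheet $i$. A charge $\ga$ is positive if $\Im(e^{-\ii\theta}\int_\ga\la)>0$. The BPS basis is the independent set of positive charges of which all positive charges are nonnegative integer combinations. The signed adjacency matrix of the BPS quiver is the intersection form on this basis, taken with the complex orientation.

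A twisted local system on a surface is a local system on its unit tangent bundle with holonomy $-1$ around the fibers. It assigns a parallel transport to every immersed path through the velocity lift. Nonabelianization takes a twisted rank one system $\CL$ on $\Sib$ to a twisted rank $N$ system $\Psi_{\CW_\theta}(\CL)$ on the base, whose fiber is the sum of the fibers of $\CL$ over the sheets. Its transport along an immersed path transverse to the walls is given by the path-lifting rule. We sum the transports of $\CL$ along all lifts of the path, where at each wall crossing a lift may make a detour along a soliton of that wall. A detour is entered and left by quarter turns. As in \cite{Wil}, this rule is what defines the pullback of the trace of a holonomy.

The canonical lift \cite{Joh} of a simple closed curve is its velocity lift followed by one turn around the fiber. Its holonomy is thus minus the transport around the curve. For $\CL$ this holonomy depends only on the homology class $\ga$ of the curve and is written $\hat y_\ga$. These functions extend to all classes, with $\hat y_\ga\hat y_{\ga'}=(-1)^{\langle\ga,\ga'\rangle}\hat y_{\ga+\ga'}$. A quadratic refinement is a function $\sigma\colon H_1(\Sib,\BZ)\to\{\pm1\}$ with $\sigma(\ga+\ga')=(-1)^{\langle\ga,\ga'\rangle}\sigma(\ga)\sigma(\ga')$. It defines an isomorphism $\iota_\sigma$ from untwisted to twisted rank one systems by $\iota_\sigma^*\hat y_\ga=\sigma(\ga)y_\ga$, where $y_\ga$ is the ordinary holonomy around $\ga$.

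\end{document}
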